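\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}

\title[Spatial acceleration: a short proof]{A short proof of spatial acceleration for time discretized stochastic partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{asm}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\begin{abstract}
Hall [\emph{SIAM J.\ Math.\ Anal.}, 44 (2012)] proved that implicit finite difference approximations of linear parabolic stochastic partial differential equations can be expanded in powers of the spatial mesh size, uniformly in the time step, and hence accelerated to any order by Richardson's method. We give a short proof under the same smoothness assumptions. It rests on one mean square estimate for second differences, valid for all mesh sizes including zero. The maximum in time is then controlled by Doob's inequality, and the expansion follows by induction from a resolvent identity.
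\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $T>0$, let $\tau=T/n\in(0,1)$, and let $\Lambda\subset\R^{d}$ be a finite set with $0\in\Lambda$. This paper is about the recursion
\begin{equation}\label{eq:scheme}
v^{h}_{i}=v^{h}_{i-1}+(L^{h}_{i}v^{h}_{i}+f_{i})\tau+(M^{h}_{i-1}v^{h}_{i-1}+g_{i-1})\cdot\xi_{i},\qquad v^{h}_{0}=u_{0},
\end{equation}
where $i\in\{1,\dots,n\}$ and $h\neq0$. The $\xi_{i}=w(i\tau)-w((i-1)\tau)$ are the increments of a $d_{1}$-dimensional Wiener process relative to a filtration $\cF(t)$, and the dot is the scalar product of $\R^{d_{1}}$. The operators $L^{h}_{i}$ and $M^{h}_{i}=(M^{h,\rho}_{i})_{\rho=1}^{d_{1}}$ are
\[
L^{h}_{i}=\sum_{\lambda,\mu\in\Lambda}\fa^{\lambda\mu}_{i}\delta_{h,\lambda}\delta_{-h,\mu},\qquad
M^{h,\rho}_{i}=\sum_{\lambda\in\Lambda}\fb^{\lambda\rho}_{i}\delta_{h,\lambda},
\]
where $\delta_{h,0}$ is the identity $I$ and
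\[
\delta_{h,\lambda}\phi(x)=\frac{\phi(x+h\lambda)-\phi(x)}{h}\qquad\text{for }\lambda\in\Lambda_{0}:=\Lambda\setminus\{0\}.
\]
The variable $x$ may range over $\R^{d}$ or over the grid $G_{h}$, the additive group generated by $h\Lambda$.

We compare \eqref{eq:scheme} with
\begin{equation}\label{eq:time}
v_{i}=v_{i-1}+(\mathcal{L}_{i}v_{i}+f_{i})\tau+(\mathcal{M}_{i-1}v_{i-1}+g_{i-1})\cdot\xi_{i},\qquad v_{0}=u_{0},
\end{equation}
where $\mathcal{L}_{i}=\sum_{\alpha,\beta=0}^{d}a^{\alpha\beta}_{i}D_{\alpha}D_{\beta}$ and $\mathcal{M}^{\rho}_{i}=\sum_{\alpha=0}^{d}b^{\alpha\rho}_{i}D_{\alpha}$, with $D_{0}=I$ and $D_{\alpha}=\partial/\partial x^{\alpha}$ for $\alpha\geq1$. This is the implicit Euler method for
\[
du=(\mathcal{L}u+f)\,dt+(\mathcal{M}u+g)\cdot dw,
\]
a class of equations that includes the Zakai equation of nonlinear filtering.

Richardson's method \cite{Ri} combines solutions on several grids so that the leading terms of their errors cancel. It requires an expansion of $v^{h}$ in powers of $h$. Gy\"ongy and Krylov \cite{GK10} obtained such an expansion in continuous time, and Hall \cite{H12} obtained it for \eqref{eq:scheme}, with constants independent of $\tau$. The later papers \cite{H13,G14,GG15} allow degenerate equations, but need more derivatives for each order of accuracy. Our purpose is to give a simpler proof of the main results of \cite{H12}.

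The argument in \cite{H12} uses two a priori estimates, one for each scheme. They are derived from a pathwise energy inequality, by It\^o's formula for products of increments, two applications of the Davis inequality and, for \eqref{eq:scheme}, an induction on the number of derivatives. The coefficients of the expansion are then constructed from a triangular system of equations, and the equation for the remainder is found by rearranging double sums. We replace these steps by two observations.

First, $M^{h}$ has lower order than $L^{h}$, so its truncation error has one derivative to spare. This derivative is recorded in \cite[Lemma 4.9]{H12} but not used. It lets us estimate the \emph{second} differences of the error with no further assumption. In that form a single estimate serves both schemes, \eqref{eq:time} being the case $h=0$. It also suffices to prove it in mean square, which amounts to squaring one step of the recursion. Every term of the scheme is then under control, so the maximum in time can be read off from the scheme by Doob's inequality.

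Second, up to a small remainder, $v^{h}-v$ is a sum of terms $h^{j}w^{h}_{j}$ with $j\geq1$, where $w^{h}_{j}$ solves \eqref{eq:scheme} with new data independent of $h$. The expansion of a given order therefore follows from the expansions of lower order, and no system for the coefficients has to be set up.

Several ingredients come from earlier work. From \cite{GK10,H12} we keep the analysis on the whole space, the Taylor expansion of the difference operators, the embedding into $\ell^{2}(G_{h})$, and the passage from expansion to acceleration. Our Lemma \ref{lem:coercive} is their summation by parts, carried out one order higher. Estimates for higher differences of stochastic schemes appear in \cite{Yoo,GM09}. For discrete stochastic maximal regularity in other settings see \cite{Ya,EV,E26}. An energy that includes the noise coefficient is used, for example, in \cite{AK}. Recovering a supremum in time from the equation, in a weaker spatial norm, is a device from Krylov's theory \cite{Kr}. Iterating a resolvent identity is classical \cite{Ka}, and abstract expansions for parameterized equations are developed in \cite{GK06}. No result of these works is used below. We need only Plancherel's theorem, Sobolev's embedding and Doob's $L^{2}$ inequality.

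Section \ref{sec:prelim} contains the assumptions and Section \ref{sec:main} the main results. The a priori estimate is proved in Section \ref{sec:aux} and the expansion in Section \ref{sec:proof}.

As for notation, $W^{s}_{2}$ is the Sobolev space on $\R^{d}$ with inner product $(\phi,\psi)_{s}=\sum_{|\gamma|\leq s}(D^{\gamma}\phi,D^{\gamma}\psi)$ and norm $\|\cdot\|_{s}$, where $(\cdot,\cdot)$ is the inner product of $L^{2}$. For $s>d/2$ its elements are identified with their continuous versions. The space $\ell^{2}(G_{h})$ has the squared norm $|h|^{d}\sum_{x\in G_{h}}|\phi(x)|^{2}$. Squared norms of $\R^{d_{1}}$-valued functions are summed over the components. We write $[A,B]=AB-BA$ and $\cF_{i}=\cF(i\tau)$, and call a sequence adapted if its $i$th term is $\cF_{i}$-measurable.

\section{Preliminaries and Assumptions}\label{sec:prelim}

Fix an integer $m\geq1$. The following assumptions are those of \cite{H12}, with $\mathfrak{m}=m$, and are in force throughout. The coefficients with index $i$ are real and $\cF_{i}\otimes\mathcal{B}(\R^{d})$-measurable, and the conditions hold for all $\omega$, $x$ and $i\in\{0,\dots,n\}$.

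\begin{asm}\label{asm:smooth}
As functions of $x$, the $a^{\alpha\beta}$, $\fa^{\lambda\mu}$ and $\fb^{\lambda\rho}$ are of class $C^{m}$ and the $b^{\alpha\rho}$ are of class $C^{m+1}$. For $j$ from $0$ up to these orders, the $j$th derivatives of $a$ and $b$ are bounded by $K_{j}$, and those of $\fa$ and $\fb$ by $A_{j}$.
\end{asm}

\begin{asm}\label{asm:parabolic}
For some $\kappa>0$ and all real $z_{\alpha}$, $z_{\lambda}$,
\begin{align*}
\sum_{\alpha,\beta=1}^{d}(2a^{\alpha\beta}-b^{\alpha}\cdot b^{\beta})z_{\alpha}z_{\beta}&\geq\kappa\sum_{\alpha=1}^{d}z_{\alpha}^{2},\\
\sum_{\lambda,\mu\in\Lambda_{0}}(2\fa^{\lambda\mu}-\fb^{\lambda}\cdot\fb^{\mu})z_{\lambda}z_{\mu}&\geq\kappa\sum_{\lambda\in\Lambda_{0}}z_{\lambda}^{2}.
\end{align*}
\end{asm}

Put $\delta_{0,0}=I$ and $\delta_{0,\lambda}=\lambda\cdot\nabla$ for $\lambda\in\Lambda_{0}$. This defines $L^{h}$ and $M^{h}$ at $h=0$, and the consistency conditions of \cite{H12} take the following form.

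\begin{asm}\label{asm:consistent}
$L^{0}_{i}=\mathcal{L}_{i}$ and $M^{0}_{i}=\mathcal{M}_{i}$.
\end{asm}

Thus \eqref{eq:time} is \eqref{eq:scheme} with $h=0$. Also $\Lambda$ spans $\R^{d}$: a vector $z$ orthogonal to $\Lambda$ has $\sum_{\alpha,\beta\geq1}a^{\alpha\beta}z_{\alpha}z_{\beta}=0$, so $z=0$ by Assumption \ref{asm:parabolic}.

By \emph{data} we mean a triple $\Phi=(u_{0},f,g)$ in which $u_{0}$ is $\cF_{0}$-measurable and $f$, $g$ are adapted. We set
\[
\cK_{s}(\Phi):=E\|u_{0}\|_{s+1}^{2}+\tau\sum_{i=0}^{n}E\big(\|f_{i}\|_{s}^{2}+\|g_{i}\|_{s+1}^{2}\big).
\]
A \emph{solution} of \eqref{eq:scheme} is an adapted sequence satisfying it whose terms with $i\geq1$ lie in $L^{2}$ if $h\neq0$, and in $W^{2}_{2}$ if $h=0$.

The letters $N$, $N_{0}$ and $\tau_{0}$ denote positive constants depending only on $d$, $d_{1}$, $\Lambda$, $m$, $K_{0},\dots,K_{m+1}$, $A_{0},\dots,A_{m}$, $\kappa$ and $T$. In particular they do not depend on $h$ or $\tau$. The value of $N$ may change from line to line. We always take $\tau\leq\tau_{0}$, with $\tau_{0}$ as required in the proofs of Lemma \ref{lem:grid} and Theorem \ref{thm:stable}.

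For $\lambda\in\Lambda_{0}$ and every $h\in\R$, the operator $\delta_{h,\lambda}$ is the Fourier multiplier with symbol
\begin{equation}\label{eq:symbol}
\mathrm{i}(\lambda\cdot\zeta)\int_{0}^{1}e^{\mathrm{i}th\lambda\cdot\zeta}\,dt,\qquad\zeta\in\R^{d}.
\end{equation}
Hence these operators commute with one another and with derivatives, and
\begin{equation}\label{eq:delta}
\delta_{h,\lambda}^{*}=-\delta_{-h,\lambda},\qquad
\|\delta_{-h,\lambda}\phi\|_{s}=\|\delta_{h,\lambda}\phi\|_{s}\leq N\|\phi\|_{s+1}.
\end{equation}
The product rule reads
\begin{equation}\label{eq:product}
[\delta_{h,\lambda},c]\phi=(\delta_{h,\lambda}c)\,\phi(\cdot+h\lambda).
\end{equation}
So if $c$ and its derivatives up to order $s+1$ are bounded, then $[\delta_{h,\lambda},c]$ is bounded on $W^{s}_{2}$, uniformly in $h\in\R$. For $\lambda=0$ the commutator vanishes.

The next lemma connects the whole space with the grid.

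\begin{lem}\label{lem:grid}
Suppose that $G_{1}$ is discrete and $h\neq0$.
\begin{enumerate}
\item[(i)] For integer $r$ with $d/2<r\leq m$, restriction maps $W^{r}_{2}$ boundedly into $\ell^{2}(G_{h})$, with norm at most $N$ if $|h|\leq1$.
\item[(ii)] The operators $I-\tau L^{h}_{i}$ are injective on $\ell^{2}(G_{h})$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Sobolev's inequality on the unit ball, applied to $\phi(x+h\,\cdot)$, gives
\[
|h|^{d}|\phi(x)|^{2}\leq N\sum_{|\gamma|\leq r}|h|^{2|\gamma|}\int_{|y-x|<|h|}|D^{\gamma}\phi(y)|^{2}\,dy.
\]
Sum over $x\in G_{h}$. No point lies in more than $\#\{z\in G_{1}:|z|<2\}$ of these balls.

(ii) The adjoint formula in \eqref{eq:delta} and the product rule also hold in $\ell^{2}(G_{h})$. With the norm and inner product of that space, summation by parts and Assumption \ref{asm:parabolic} give
\[
2(L^{h}_{i}\phi,\phi)\leq-\kappa\sum_{\lambda\in\Lambda_{0}}|\delta_{h,\lambda}\phi|^{2}+N|\phi|\sum_{\lambda\in\Lambda}|\delta_{h,\lambda}\phi|\leq N|\phi|^{2}.
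\]
If $N\tau_{0}\leq1$, then $\phi=\tau L^{h}_{i}\phi$ forces $\phi=0$.
\end{proof}

The computation in (ii) applies equally to $h=0$ and $\phi\in W^{1}_{2}$. So reading \eqref{eq:time} in $W^{-1}_{2}$, as is done in \cite{H12}, produces no further solutions.

\begin{rmk}
The restrictions just made are already needed in \cite{H12}. The time step is taken sufficiently small there, and it must be: if $\mathcal{L}=\Delta+1/\tau$, then $I-\tau\mathcal{L}$ is not onto. Estimates in $\ell^{2}(G_{h})$ rest on \cite[Lemma 2.11]{H12}, which assumes $|h|<1$ and, tacitly, that the grid is discrete. (A continuous function that is square summable over a nondiscrete subgroup of $\R^{d}$ vanishes on it.) Our supremum estimates on $\R^{d}$ need neither of these last two conditions.
\end{rmk}

\section{Main Results}\label{sec:main}

Fix data with $\cK_{m}:=\cK_{m}(u_{0},f,g)<\infty$ and an integer $k\geq0$. Let $v^{h}$ and $v^{(0)}$ be the solutions of \eqref{eq:scheme} and \eqref{eq:time}. They exist and are unique by Theorem \ref{thm:stable} below. The following are Theorems 3.1--3.3 of \cite{H12}.

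\begin{thm}\label{thm:expansion}
Let $m>k+1+d/2$. There are adapted sequences of random fields $v^{(1)},\dots,v^{(k)}$, continuous in $x$ and independent of $h$, such that for every $h\neq0$ the remainder in
\begin{equation}\label{eq:expansion}
v^{h}_{i}(x)=\sum_{j=0}^{k}\frac{h^{j}}{j!}v^{(j)}_{i}(x)+R^{h}_{i}(x)
\end{equation}
satisfies
\[
E\max_{i\leq n}\sup_{x\in\R^{d}}|R^{h}_{i}(x)|^{2}\leq N|h|^{2(k+1)}\cK_{m}.
\]
If $G_{1}$ is discrete, the restriction of $v^{h}$ to $G_{h}$ is the unique $\ell^{2}(G_{h})$-valued solution of \eqref{eq:scheme}, and the restriction of $R^{h}$ is $\ell^{2}(G_{h})$-valued.
\end{thm}

With more smoothness the remainder may be differenced. For $\lambda\in\Lambda^{p}$ write $\delta_{h,\lambda}=\delta_{h,\lambda_{1}}\cdots\delta_{h,\lambda_{p}}$, the identity if $p=0$.

\begin{thm}\label{thm:differences}
Let $m>k+p+1+d/2$ for an integer $p\geq0$, and let $\lambda\in\Lambda^{p}$. Then
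\[
E\max_{i\leq n}\sup_{x\in\R^{d}}|\delta_{h,\lambda}R^{h}_{i}(x)|^{2}\leq N|h|^{2(k+1)}\cK_{m}.
\]
If $G_{1}$ is discrete and $0<|h|\leq1$, then also
\[
E\max_{i\leq n}|h|^{d}\sum_{x\in G_{h}}|\delta_{h,\lambda}R^{h}_{i}(x)|^{2}\leq N|h|^{2(k+1)}\cK_{m}.
\]
\end{thm}

Both theorems are proved in Section \ref{sec:proof}. To accelerate the scheme, let $\beta_{0},\dots,\beta_{k}$ solve the Vandermonde system
\begin{equation}\label{eq:weights}
\sum_{j=0}^{k}\beta_{j}=1,\qquad\sum_{j=0}^{k}\beta_{j}2^{-jr}=0\quad(1\leq r\leq k),
\end{equation}
and put $\bar v^{h}:=\sum_{j=0}^{k}\beta_{j}v^{2^{-j}h}$. Since $G_{h}\subset G_{2^{-j}h}$, the values of $\bar v^{h}$ on $G_{h}$ involve only grid values of the $v^{2^{-j}h}$.

\begin{thm}\label{thm:acceleration}
If $m>k+1+d/2$, then for every $h\neq0$
\[
E\max_{i\leq n}\sup_{x\in\R^{d}}|\bar v^{h}_{i}(x)-v^{(0)}_{i}(x)|^{2}\leq N|h|^{2(k+1)}\cK_{m}.
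\]
\end{thm}

\begin{proof}
By \eqref{eq:expansion} and \eqref{eq:weights}, $\bar v^{h}-v^{(0)}=\sum_{j=0}^{k}\beta_{j}R^{2^{-j}h}$. Apply Theorem \ref{thm:expansion} to each term.
\end{proof}

\section{Auxiliary Results}\label{sec:aux}

Call a pair $(s,h)$ \emph{admissible} if $s\in\{0,\dots,m-1\}$ and $h\in\R$, or if $(s,h)=(m,0)$. Fix such a pair and abbreviate $\delta_{\lambda}=\delta_{h,\lambda}$. The Fourier multiplier $B:=\sum_{\nu\in\Lambda}\delta_{\nu}^{*}\delta_{\nu}$ has symbol at least $1$, because $0\in\Lambda$. For $r=0,1,2$ let $X_{r}$ be the Hilbert space with norm $|\phi|_{r}:=\|B^{r/2}\phi\|_{s}$. Thus
\[
|\phi|_{0}=\|\phi\|_{s},\qquad
|\phi|_{1}^{2}=\sum_{\nu\in\Lambda}\|\delta_{\nu}\phi\|_{s}^{2},\qquad
|\phi|_{2}^{2}=\sum_{\lambda,\nu\in\Lambda}\|\delta_{\lambda}\delta_{\nu}\phi\|_{s}^{2}.
\]
These norms increase with $r$, and $|\phi|_{r}\leq N\|\phi\|_{s+r}$. If $h\neq0$, then $X_{r}=W^{s}_{2}$ as a set. If $h=0$, then $B$ has symbol $1+\sum_{\lambda}(\lambda\cdot\zeta)^{2}$, and since $\Lambda$ spans $\R^{d}$ we have
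\begin{equation}\label{eq:elliptic}
X_{r}=W^{s+r}_{2},\qquad\|\phi\|_{s+r}\leq N|\phi|_{r}\qquad(h=0).
\end{equation}
For $F\in X_{0}$ and $\phi\in X_{2}$ put $\langle F,\phi\rangle:=(F,B\phi)_{s}$. This is bounded by $|F|_{0}|\phi|_{2}$, and it is the inner product of $X_{1}$ when $F\in X_{1}$.

\begin{lem}\label{lem:coercive}
Let $(s,h)$ be admissible, and write $L=L^{h}_{i}$, $M=M^{h}_{i}$. For all $\phi\in X_{2}$, $F\in X_{0}$ and $H\in X_{1}^{d_{1}}$ we have $|L\phi|_{0}+|M\phi|_{1}\leq N|\phi|_{2}$ and
\begin{equation}\label{eq:coercive}
2\langle L\phi+F,\phi\rangle+|M\phi+H|_{1}^{2}\leq-\frac{\kappa}{2}|\phi|_{2}^{2}+N_{0}\big(|\phi|_{1}^{2}+|F|_{0}^{2}+|H|_{1}^{2}\big).
\end{equation}
\end{lem}

\begin{proof}
By density we may take $\phi\in C_{0}^{\infty}$. Fix $|\gamma|\leq s$ and $\nu\in\Lambda$, and put $\psi=D^{\gamma}\phi$ and $z_{\lambda}=\delta_{\lambda}\delta_{\nu}\psi$. We claim that
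\begin{equation}\label{eq:principal}
D^{\gamma}L\phi=-\sum_{\lambda,\mu\in\Lambda_{0}}\fa^{\lambda\mu}\delta_{\mu}^{*}\delta_{\lambda}\psi+e,\qquad
\delta_{\nu}D^{\gamma}M^{\rho}\phi=\sum_{\lambda\in\Lambda_{0}}\fb^{\lambda\rho}z_{\lambda}+e^{\rho},
\end{equation}
with $\|e\|_{0}+\|e^{\rho}\|_{0}\leq N|\phi|_{1}$. By Leibniz' rule, each term of $e$ has a bounded coefficient and contains either at most one difference and $s$ derivatives of $\phi$, or two differences and at most $s-1$ derivatives. So \eqref{eq:delta} gives the bound on $e$. Next, $e^{\rho}=[\delta_{\nu}D^{\gamma},M^{\rho}]\phi+\fb^{0\rho}\delta_{\nu}\psi$. If $c$ has bounded derivatives up to order $s+1$, then by \eqref{eq:delta} and \eqref{eq:product} the operator
\[
[\delta_{\nu}D^{\gamma},c]=D^{\gamma}[\delta_{\nu},c]+[D^{\gamma},c]\delta_{\nu}
\]
is bounded from $W^{s}_{2}$ to $L^{2}$, uniformly in $h$. If $s<m$, apply it to $\delta_{\lambda}\phi$ with $c=\fb^{\lambda\rho}$. If $(s,h)=(m,0)$, then $M=\mathcal{M}$, so apply it to $D_{\alpha}\phi$ with $c=b^{\alpha\rho}$ and use \eqref{eq:elliptic}. This proves the claim, and with it the bounds on $|L\phi|_{0}$ and $|M\phi|_{1}$.

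Write $\simeq$ for equality up to an error of size at most $N|\phi|_{1}|\phi|_{2}$. Differences commute with $\fa^{\lambda\mu}$ up to operators bounded on $L^{2}$, so two summations by parts give
\[
(\fa^{\lambda\mu}\delta_{\mu}^{*}\delta_{\lambda}\psi,\delta_{\nu}^{*}\delta_{\nu}\psi)
\simeq(\fa^{\lambda\mu}\delta_{\mu}^{*}z_{\lambda},\delta_{\nu}\psi)
\simeq(\fa^{\lambda\mu}z_{\lambda},z_{\mu}).
\]
Summing over $\gamma$ and $\nu$, and using \eqref{eq:principal} and Assumption \ref{asm:parabolic}, we find
\begin{align*}
2\langle L\phi,\phi\rangle+|M\phi|_{1}^{2}
&\simeq-\sum_{\gamma,\nu}\sum_{\lambda,\mu\in\Lambda_{0}}\big((2\fa^{\lambda\mu}-\fb^{\lambda}\cdot\fb^{\mu})z_{\lambda},z_{\mu}\big)\\
&\leq-\kappa\big(|\phi|_{2}^{2}-|\phi|_{1}^{2}\big).
\end{align*}
The terms involving $F$ and $H$ add at most $N|\phi|_{2}(|F|_{0}+|H|_{1})+|H|_{1}^{2}$. Young's inequality now yields \eqref{eq:coercive}.
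\end{proof}

We turn to the a priori estimate. For a sequence $v=(v_{i})_{i=0}^{n}$ put
\[
[v]_{s,h}^{2}:=E\max_{i\leq n}\|v_{i}\|_{s}^{2}+\tau\sum_{i=1}^{n}\sum_{\lambda,\nu\in\Lambda}E\|\delta_{h,\lambda}\delta_{h,\nu}v_{i}\|_{s}^{2}.
\]
About the noise we use only that, given $\cF_{i-1}$, the increment $\xi_{i}$ has mean zero and covariance $\tau I$. In particular, if $y$ and $\eta^{1},\dots,\eta^{d_{1}}$ are square integrable and $\cF_{i-1}$-measurable with values in a Hilbert space, then
\begin{equation}\label{eq:isometry}
E|y+\eta\cdot\xi_{i}|^{2}=E|y|^{2}+\tau E|\eta|^{2}.
\end{equation}

\begin{thm}\label{thm:stable}
Let $(s,h)$ be admissible and $\cK_{s}(\Phi)<\infty$. Then \eqref{eq:scheme} with data $\Phi$ has a unique solution $S^{h}\Phi$. It is linear in $\Phi$, and
\[
[S^{h}\Phi]_{s,h}^{2}\leq N\cK_{s}(\Phi).
\]
\end{thm}

\begin{proof}
We drop the index $h$. As $u_{0}$ has only $s+1$ derivatives, we count $M_{0}u_{0}\cdot\xi_{1}$ as part of the drift. So put $\eta_{0}=g_{0}$ and, for $i\geq1$,
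\[
F_{i}=f_{i}+\mathbf{1}_{i=1}\tau^{-1}M_{0}u_{0}\cdot\xi_{1},\qquad\eta_{i}=M_{i}v_{i}+g_{i}.
\]
By \eqref{eq:isometry}, $\tau E\|\tau^{-1}M_{0}u_{0}\cdot\xi_{1}\|_{s}^{2}=E\|M_{0}u_{0}\|_{s}^{2}$, so $\tau\sum_{i}E|F_{i}|_{0}^{2}\leq N\cK_{s}(\Phi)$. The scheme becomes
\begin{equation}\label{eq:step}
v_{i}-\tau(L_{i}v_{i}+F_{i})=v_{i-1}+\eta_{i-1}\cdot\xi_{i}.
\end{equation}

\emph{Solvability.} Choose $\tau_{0}\leq1/(2N_{0})$. By Lemma \ref{lem:coercive} the operator $A:=B^{-1}(I-\tau L_{i})$ has norm at most $N$ on $X_{2}$, and
\[
(A\phi,\phi)_{X_{2}}=|\phi|_{1}^{2}-\tau\langle L_{i}\phi,\phi\rangle\geq\frac{\kappa\tau}{4}|\phi|_{2}^{2}.
\]
Hence $I-\varepsilon A$ is a strict contraction for a small nonrandom $\varepsilon>0$, and $A^{-1}=\varepsilon\sum_{j\geq0}(I-\varepsilon A)^{j}$. So $I-\tau L_{i}:X_{2}\to X_{0}$ has an inverse that is bounded uniformly in $\omega$ and preserves $\cF_{i}$-measurability. Thus \eqref{eq:step} determines $v_{i}\in L^{2}(\Omega,\cF_{i};X_{2})$ recursively, and linearly in $\Phi$. Injectivity for $s=0$ gives uniqueness.

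\emph{Second differences.} Let $\cE_{i}:=E|v_{i}|_{1}^{2}+\tau E|\eta_{i}|_{1}^{2}$, so that $\cE_{0}\leq N\cK_{s}(\Phi)$. Denote the right side of \eqref{eq:step} by $y$. By \eqref{eq:isometry}, $E|y|_{1}^{2}=\cE_{i-1}$. Pairing \eqref{eq:step} with $2v_{i}$ and using $2\langle y,v_{i}\rangle\leq|y|_{1}^{2}+|v_{i}|_{1}^{2}$, we get
\[
\cE_{i}-\cE_{i-1}\leq\tau E\big(2\langle L_{i}v_{i}+F_{i},v_{i}\rangle+|M_{i}v_{i}+g_{i}|_{1}^{2}\big).
\]
With $\theta:=1-N_{0}\tau\in[\frac12,1)$, inequality \eqref{eq:coercive} turns this into
\[
\theta\cE_{i}-\cE_{i-1}+\frac{\kappa\tau}{2}E|v_{i}|_{2}^{2}\leq N_{0}\tau E\big(|F_{i}|_{0}^{2}+|g_{i}|_{1}^{2}\big).
\]
Multiply by $\theta^{i-1}$ and sum. The first two terms telescope and $\theta^{n}\geq e^{-2N_{0}T}$, so
\begin{equation}\label{eq:second}
\tau\sum_{i=1}^{n}E|v_{i}|_{2}^{2}\leq N\cK_{s}(\Phi).
\end{equation}

\emph{The maximum.} Summing \eqref{eq:step} gives
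\[
v_{j}=u_{0}+\tau\sum_{i=1}^{j}(L_{i}v_{i}+F_{i})+\sum_{i=1}^{j}\eta_{i-1}\cdot\xi_{i}.
\]
The last sum is a martingale in $W^{s}_{2}$. By the Cauchy--Schwarz inequality, Doob's inequality and \eqref{eq:isometry},
\[
E\max_{j\leq n}\|v_{j}\|_{s}^{2}\leq3E\|u_{0}\|_{s}^{2}+3\tau\sum_{i=1}^{n}E\big(T\|L_{i}v_{i}+F_{i}\|_{s}^{2}+4\|\eta_{i-1}\|_{s}^{2}\big).
\]
For $i\geq1$ we have $\|L_{i}v_{i}\|_{s}+\|M_{i}v_{i}\|_{s}\leq N|v_{i}|_{2}$. So by \eqref{eq:second} the right side is at most $N\cK_{s}(\Phi)$.
\end{proof}

The remaining ingredient is Taylor's formula for the operators.

\begin{lem}\label{lem:taylor}
There are differential operators $L_{i,j}$ and $M_{i,j}$, independent of $h$ and with $\cF_{i}$-measurable coefficients, such that $L_{i,0}=L^{0}_{i}$, $M_{i,0}=M^{0}_{i}$ and the following holds. For $s,j,q\in\{0,\dots,m\}$ and $h\in\R$,
\[
\|L_{i,j}\phi\|_{s}\leq N\|\phi\|_{s+j+2},\qquad
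\Big\|L^{h}_{i}\phi-\sum_{j<q}h^{j}L_{i,j}\phi\Big\|_{s}\leq N|h|^{q}\|\phi\|_{s+q+2},
\]
and the same bounds hold for $M$ with $+1$ in place of $+2$.
\end{lem}

\begin{proof}
Let $\sigma(h,\zeta)$ be the symbol of $\delta_{h,\lambda}\delta_{-h,\mu}$. By \eqref{eq:symbol}, $|\partial_{h}^{j}\sigma|\leq N(1+|\zeta|)^{j+2}$ for all $h$. Taylor's formula at $h=0$ and Plancherel's theorem give the two bounds for $\delta_{h,\lambda}\delta_{-h,\mu}$, the $j$th coefficient being the operator with symbol $\partial_{h}^{j}\sigma(0,\zeta)/j!$. Now multiply by $\fa^{\lambda\mu}_{i}$, which acts boundedly on $W^{s}_{2}$, and sum over $\lambda$ and $\mu$. For $M$ use the symbol of $\delta_{h,\lambda}$, whose $j$th derivative in $h$ is bounded by $N(1+|\zeta|)^{j+1}$.
\end{proof}

\section{Proof of Main Results}\label{sec:proof}

We first prove the expansion in Sobolev norms. The case $l+q=m$ of the next theorem contains the estimate of \cite[Theorem 5.1]{H12}.

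\begin{thm}\label{thm:general}
Let $l,q\geq0$ be integers with $l<m$ and $l+q\leq m$. For any data $\Phi$ with $\cK_{l+q}(\Phi)<\infty$ there is a polynomial $Q(h)$ of degree less than $q$, whose coefficients are adapted $W^{l}_{2}$-valued sequences, such that
\[
[S^{h}\Phi-Q(h)]_{l,h}^{2}\leq N|h|^{2q}\cK_{l+q}(\Phi)\qquad\text{for all }h\neq0.
\]
If $q\geq1$, then $Q(0)=S^{0}\Phi$.
\end{thm}

\begin{proof}
We fix $l$ and use induction on $q$. For $q=0$ take $Q=0$ and apply Theorem \ref{thm:stable}. Let $q\geq1$, and put $v=S^{0}\Phi$ and $\cK=\cK_{l+q}(\Phi)$. Theorem \ref{thm:stable} for the pair $(l+q,0)$, together with \eqref{eq:elliptic}, gives
\begin{equation}\label{eq:regular}
E\|u_{0}\|_{l+q+1}^{2}+\tau\sum_{i=1}^{n}E\|v_{i}\|_{l+q+2}^{2}\leq N\cK.
\end{equation}

Given sequences of operators $L'=(L'_{i})$ and $M'=(M'_{i})$ with adapted coefficients, let $\Psi(L',M')$ be the data $(0,f',g')$ with $f'_{0}=0$, $g'_{0}=0$ and
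\[
f'_{i}=L'_{i}v_{i}+\mathbf{1}_{i=1}\tau^{-1}M'_{0}u_{0}\cdot\xi_{1},\qquad g'_{i}=M'_{i}v_{i}\qquad(i\geq1).
\]
As before, the first noise term has been moved into the drift. The map $\Psi$ is linear, and by \eqref{eq:isometry}
\begin{equation}\label{eq:data}
\cK_{s}(\Psi(L',M'))\leq2E\|M'_{0}u_{0}\|_{s}^{2}+2\tau\sum_{i=1}^{n}E\big(\|L'_{i}v_{i}\|_{s}^{2}+\|M'_{i}v_{i}\|_{s+1}^{2}\big).
\end{equation}

Put $\Psi_{j}=\Psi(L_{\cdot,j},M_{\cdot,j})$ and define $\Theta^{h}$ by
\[
\Psi(L^{h}-L^{0},M^{h}-M^{0})=\sum_{j=1}^{q-1}h^{j}\Psi_{j}+\Theta^{h}.
\]
Apply \eqref{eq:data} to $\Psi_{j}$ with $s=l+q-j$, and to $\Theta^{h}$ with $s=l$. In both cases $s+1\leq m$, so Lemma \ref{lem:taylor} and \eqref{eq:regular} give
\begin{equation}\label{eq:newdata}
\cK_{l+q-j}(\Psi_{j})\leq N\cK\quad(1\leq j<q),\qquad\cK_{l}(\Theta^{h})\leq N|h|^{2q}\cK.
\end{equation}

Subtracting \eqref{eq:time} from \eqref{eq:scheme} shows that $S^{h}\Phi-v$ solves \eqref{eq:scheme} with data $\Psi(L^{h}-L^{0},M^{h}-M^{0})$. By uniqueness we obtain the resolvent identity
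\[
S^{h}\Phi=v+\sum_{j=1}^{q-1}h^{j}S^{h}\Psi_{j}+S^{h}\Theta^{h}.
\]
By \eqref{eq:newdata} and Theorem \ref{thm:stable}, $[S^{h}\Theta^{h}]_{l,h}^{2}\leq N|h|^{2q}\cK$. The data $\Psi_{j}$ do not depend on $h$. So by \eqref{eq:newdata} and the induction hypothesis there are polynomials $Q_{j}$ of degree less than $q-j$ with
\[
[S^{h}\Psi_{j}-Q_{j}(h)]_{l,h}^{2}\leq N|h|^{2(q-j)}\cK.
\]
The polynomial $Q(h):=v+\sum_{j=1}^{q-1}h^{j}Q_{j}(h)$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:expansion} and \ref{thm:differences}]
Apply Theorem \ref{thm:general} with $q=k+1$ and $l=m-k-1$, and write $Q(h)=\sum_{j=0}^{k}h^{j}v^{(j)}/j!$. Then $v^{(0)}$ is the solution of \eqref{eq:time}, and $R^{h}=v^{h}-Q(h)$ satisfies
\begin{equation}\label{eq:remainder}
E\max_{i\leq n}\|R^{h}_{i}\|_{l}^{2}\leq N|h|^{2(k+1)}\cK_{m}.
\end{equation}
By hypothesis $l-p>d/2$, where $p=0$ for Theorem \ref{thm:expansion}. By \eqref{eq:delta}, $\|\delta_{h,\lambda}R^{h}_{i}\|_{l-p}\leq N\|R^{h}_{i}\|_{l}$ for $\lambda\in\Lambda^{p}$. Sobolev's embedding now gives the supremum estimates, and Lemma \ref{lem:grid}(i) gives the estimate in $\ell^{2}(G_{h})$.

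Finally, almost surely both sides of \eqref{eq:scheme} are continuous in $x$ and agree almost everywhere. They therefore agree everywhere, and in particular on $G_{h}$. If $G_{1}$ is discrete, the restrictions of $v^{h}$ and $R^{h}$ are $\ell^{2}(G_{h})$-valued by Lemma \ref{lem:grid}(i), and by Lemma \ref{lem:grid}(ii) the scheme has no other $\ell^{2}(G_{h})$-valued solution.
\end{proof}

\begin{rmk}
The error $\bar v^{h}-v^{(0)}=\sum_{j}\beta_{j}R^{2^{-j}h}$ also satisfies \eqref{eq:remainder}. Hence Theorem \ref{thm:differences} holds with $\bar v^{h}-v^{(0)}$ in place of $R^{h}$, which includes \cite[Theorem 5.3]{H12}. Moreover, the Gaussian law of the increments was never used. All the results hold for any adapted $\xi_{i}$ with conditional mean zero and conditional covariance $\tau I$, such as the steps of a scaled simple random walk.
\end{rmk}

\end{document}
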